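\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\let\ve=\varepsilon
\let\pa=\partial
\let\wt=\widetilde
\let\f=\frac
\let\D=\Delta
\def\ot{\omega^\theta}
\def\ut{u^\theta}
\def\R{\mathbb R}
\def\cB{{\mathcal B}}
\def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\dive{\mathop{\rm div}\nolimits}
\def\curl{\mathop{\rm curl}\nolimits}
\def\sgn{\mathop{\rm sgn}\nolimits}
\def\eqdef{\buildrel\hbox{\footnotesize def}\over =}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Axisymmetric NSE with critically small swirl]
{Singularities of axisymmetric Navier-Stokes equations
with critically small swirl must be intermittent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
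We prove a regularity criterion for the axisymmetric Navier-Stokes equations which
requires no decay of the circulation $\Gamma=r\ut$ at the axis and no bound on the
Reynolds number. Suppose that a fixed fraction of the dissipation of $\ot/r$ takes
place where $|\ot/r|$ is within a fixed factor of the peak value of
$|\ot/r|+|\nabla(u^r/r)|$. Then no singularity forms if $\|\Gamma_0\|_{L^\infty}$ is
below a constant depending only on these two numbers, or if $\Gamma$ tends to zero
uniformly at the axis, however slowly. The main step is a pointwise a priori estimate,
valid for swirl of any size. It shows that at each height the source of $\ot/r$ is
concentrated around a single radius, and it bounds this source with no logarithmic loss.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the regularity of axisymmetric solutions to the
Navier-Stokes equations in $\R^3$,
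\begin{equation}\label{NS}
\pa_tu+u\cdot\nabla u-\D u+\nabla P=0,\qquad\dive u=0,\qquad u|_{t=0}=u_0 .
\end{equation}
These are the solutions whose components $u^r,\ut,u^z$ in cylindrical coordinates
$(r,\theta,z)$ do not depend on $\theta$. We call $\wt u=u^re_r+u^ze_z$ the meridional
velocity, and with $\omega=\curl u$ we set
$$\Gamma\eqdef r\ut,\qquad W\eqdef\f{u^r}r,\qquad\Omega\eqdef\f{\ot}r,\qquad
J\eqdef\f{\omega^r}r=-\f{\pa_z\Gamma}{r^2}.$$
In terms of $D_t=\pa_t+\wt u\cdot\nabla$ and $\D_\pm=\D\pm\f2r\pa_r$, these quantities satisfy
\begin{equation}\label{sys}
\left\{\begin{split}
&(D_t-\D_-)\Gamma=0,\\
&(D_t-\D_+)\Omega=\f{\pa_z(\Gamma^2)}{r^4}=-\f{2\Gamma J}{r^2},\\
&(D_t-\D_+)J=\f1r\bigl(\pa_r\Gamma\,\pa_zW-\pa_z\Gamma\,\pa_rW\bigr).
\end{split}\right.
\end{equation}
Throughout, $u_0\in H^2(\R^3)$ is axisymmetric and divergence-free with
$0<M\eqdef\|\Gamma_0\|_{L^\infty}<\infty$, and $u$ is the strong solution on its
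maximal interval $[0,T[$. The maximum principle gives $|\Gamma|\leq M$ (see \cite{CL}),
and this bound is scaling invariant.

Solutions without swirl are global, by Ladyzhenskaya \cite{La} and by Ukhovskii and
Yudovich \cite{UY}. Gallay and \v{S}ver\'ak \cite{GS} showed that their critical norm
$\|\Omega(t)\|_{L^1}$ tends to zero. Liu \cite{Liu} extended this decay to all global
strong solutions with swirl in a critical class. What remains open is whether the
solution is global in the first place. This is unknown even when $M$ is smaller than an
absolute constant.

Singularities obeying a scaling invariant bound such as $|u|\leq C/r$ were excluded in
\cite{CSTY,KNSS}. When the size of $\wt u$ is left free, the known pointwise criteria on
$\Gamma$ ask for a rate of decay at the axis. Chen, Fang and Zhang \cite{CFZ} treated
H\"older decay. Regularity under
\begin{equation}\label{logk}
|\Gamma|\leq c\,|\log r|^{-k}\quad\text{near the axis}
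\end{equation}
was proved by Lei and Zhang \cite{LZ} for $k=2$, by Wei \cite{Wei} for $k=\f32$, by
Palasek \cite{Pa} for $k=\f54$, and very recently by Li, Liu and Zhang \cite{LLZ} for
$k=\f14$. Li and Pan \cite{LP} allow any $k>0$, but they assume
$r|\wt u|\lesssim|\log r|^\beta$ with $\beta<k/6$. In \cite{Wei,Pa,LLZ} the logarithm
counts the dyadic radii between the vortex core and the outer flow. Their number grows
with the Reynolds number, so the admissible size of $\Gamma$ tends to zero.

We show that the number of radii can be replaced by the number of dyadic
\emph{amplitudes} of $\Omega$, which may stay bounded at arbitrarily large Reynolds
number. Fix $t_0\in\,]0,T[$. For $t\in[t_0,T[$ define the peak
\begin{equation}\label{defLambda}
\Lambda(t)\eqdef3t_0^{-\f32}+\sup_{t_0/2\leq s\leq t}
\bigl\||\Omega(s)|+|\nabla W(s)|\bigr\|_{L^\infty},
\end{equation}
and for $1\leq K\leq\infty$ put
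$$D_K(t)\eqdef\int_{t_0}^t\Bigl(\int_{\{|\Omega(s)|\geq\Lambda(s)/K\}}|\nabla\Omega|^2\,r\,drdz
+\int_{\{|\Omega(s,0,z)|\geq\Lambda(s)/K\}}\Omega(s,0,z)^2\,dz\Bigr)ds .$$
Thus $D\eqdef D_\infty$ is the full dissipation in the $L^2$ identity for $\Omega$, and
$D_K$ is the part of it which occurs within a factor $K$ of the peak.

\begin{thm}\label{thm1}
{\sl Let $0<\ve\leq1$ and $r_0>0$, and suppose that $|\Gamma|\leq\ve$ for $r\leq r_0$
and $t_0\leq t<T$. For $1\leq K<\infty$ set $\cN=\log\bigl(e(1+M)K/\ve\bigr)$. Then
\begin{equation}\label{main}
D_K(t)\leq C\ve^2\cN^{\f52}D(t)+C\cN^{\f32}B,\qquad\forall\ t\in[t_0,T[,
\end{equation}
where $C$ is an absolute constant and
$$B=\|\Omega(t_0)\|_{L^2}^2+\|J(t_0)\|_{L^2}^2+(1+M)^2r_0^{-4}\|u_0\|_{L^2}^2.$$
If $T<\infty$, then $D(t)\to\infty$ as $t\to T$, and therefore
\begin{equation}\label{main2}
\limsup_{t\to T}\f{D_K(t)}{D(t)}\leq C\ve^2\cN^{\f52}.
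\end{equation}
}\end{thm}

Hence a solution cannot blow up if its circulation is small and a definite fraction of
the dissipation occurs at amplitudes comparable to the peak. We record three forms of
this conclusion. Let
$$\Gamma_*\eqdef\lim_{r_0\to0}\,\sup\bigl\{|\Gamma(t,r,z)|:\ t_0\leq t<T,\ r\leq r_0,\
z\in\R\bigr\}\leq M .$$

\begin{cor}\label{cor1}
{\sl Suppose that $T<\infty$.
\begin{itemize}
\item[(i)] Given $K\geq1$ and $\eta>0$, there is $\ve_0>0$, depending only on $K$ and
$\eta$, such that $M\leq\ve_0$ implies $\limsup_{t\to T}D_K/D<\eta$.
\item[(ii)] If $\Gamma_*=0$, then $D_K/D\to0$ as $t\to T$ for every finite $K$. If
\eqref{logk} holds with some $k>0$ and some $c>0$, this remains true for
$K=\exp\bigl((\log D(t))^\gamma\bigr)$ with any $0<\gamma<4k/5$.
\item[(iii)] Let $\cK$ be a compact subset of $H^2(\R^3)\setminus\{0\}$, and suppose that
$$\wt u(t,x)=\lambda(t)\ell(t)^2\,U_t\Bigl(\f{x-\xi(t)e_z}{\ell(t)}\Bigr),\qquad
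\nabla^2U_t\in\cK ,$$
where $\lambda(t)\uparrow\infty$, while $\ell(t)>0$ and $\xi(t)\in\R$ are arbitrary.
Then $\Gamma_*\geq c>0$, where $c$ depends only on $\cK$ and on an upper bound for $M$.
\end{itemize}
}\end{cor}

\begin{rmk}
Apart from the fixed constant in \eqref{defLambda}, the ratio $D_K/D$ does not change
when $\wt u$ is multiplied by a number. A lower bound for it therefore restricts the
shape of the flow and not its size. In {\rm(iii)} the profile need not converge, the
Reynolds number $\lambda\ell^3$ may grow at any rate, and no relation between $\ell$ and
$T-t$ is imposed. For a different approach to a collapse governed by a given length, see
Constantin, Ignatova and Vicol \cite{CIV}.
\end{rmk}

\begin{rmk}
We do not prove that smallness of $M$ alone gives global regularity.
Theorem \ref{thm1} leaves open the intermittent case, in which almost all of the
dissipation occurs far below the peak. For the same reason it does not contain the
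criterion of \cite{LLZ}. It covers a range which that criterion does not reach: all
exponents $k>0$ in \eqref{logk}, and the critical case $k=0$ with a small constant.
\end{rmk}

Theorem \ref{thm1} rests on the following a priori estimate, which involves no
smallness and no assumption on the shape of the flow.

\begin{thm}\label{thm2}
{\sl Let $0<t_1<t_*<T$, and let $\Lambda\geq(t_*-t_1)^{-\f32}$ be a number such that
$|\Omega|+|\nabla W|\leq\Lambda$ on $[t_1,t_*]\times\R^3$. There is a continuous
function $R=R(z)>0$ such that, at time $t_*$ and with an absolute constant $C$,
\begin{align}
|\Gamma(r,z)|&\leq CM\min\bigl\{1,(r/R)^2\bigr\},\label{P1}\\
|J(r,z)|&\leq CM\Lambda\min\bigl\{1,(R/r)^{\f25}\bigr\},\label{P2}\\
|\Omega(r,z)-\Omega(0,z)|&\leq C(1+M^2)\Lambda\,(r/R)^{\f13}.\label{P3}
\end{align}
In particular, the source of $\Omega$ satisfies
\begin{equation}\label{mass}
\sup_{z\in\R}\int_0^\infty\Bigl|\f{\pa_z(\Gamma^2)}{r^4}\Bigr|\,r\,dr\leq CM^2\Lambda .
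\end{equation}
}\end{thm}

\begin{rmk}
The bounds do not depend on $\|u\|_{L^\infty}$ or on the strain $\|\nabla u\|_{L^\infty}$.
For a meridional flow of speed $U$ and length $\ell$, one has $\Lambda\sim U/\ell^2$,
which is also the size of $\int|\D\Omega|\,r\,dr$. So \eqref{mass} says that the swirl
acts on the critical norm $\|\Omega\|_{L^1}$ of \cite{GS,Liu}, per unit length of the
axis, at most $CM^2$ times as strongly as the viscosity, whatever the value of $U\ell$.
\end{rmk}

Here is the idea behind Theorem \ref{thm2}. We follow a particle on the axis and remove
the linear part of the flow by Lundgren's change of variables \cite{Lu}. In the new
variables the radial and the axial diffusion run on two different clocks. The remaining
drift is negligible on any cylinder whose \emph{volume} is small compared with
$1/\Lambda$, whatever its shape. We go back in time until diffusion has filled such a
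volume, and we let $R$ be the radial diffusion length at that moment. For $r\ll R$ the
circulation has been absorbed by the axis. For $r\gg R$ it has been smoothed in $z$.
Both facts follow from Bernstein's method, applied to the quotient of $\Gamma$ by the
Lamb-Oseen profile. The invariance of $r^2\times(\text{axial length})$ under a linear
strain is also exploited in \cite{LLZ}, there through the choice of test functions.

To deduce Theorem \ref{thm1}, we estimate truncations of the pair $(J,\Omega)$ of
\cite{CFZ}. This step follows Wei's truncated Hardy inequality \cite{Wei} and Palasek's
use of an axial trace \cite{Pa}, and the exponent $\f52$ is Palasek's. The new point is
that Theorem \ref{thm2} confines both interactions to about $\cN$ dyadic radii around
$R(z)$.

\smallskip
\noindent{\bf Notations:} The letter $C$ stands for absolute constants, and
$a\lesssim b$ means $a\leq Cb$. We drop the factor $2\pi$ and write $dx=r\,drdz$. Norms
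$L^p$ refer to this measure, and $L^2_z$ refers to $dz$. For an axisymmetric scalar,
$f(0)$ is its trace on the axis. Finally, $\log_+=\max\{\log,0\}$.

\section{Some Technical Lemmas}

For $t>0$ the solution is smooth in time with values in every $H^m(\R^3)$. The formula
$$W(x)=\int_0^1s\,(\pa_1u^1+\pa_2u^2)(sx_1,sx_2,z)\,ds$$
and its analogues show that the same is true of $W$, $V\eqdef\ut/r$, $\Omega$ and $J$.
In particular, these functions are smooth and even in $r$. We shall use the identities
\begin{equation}\label{kin}
\pa_zu^z=-2W-r\pa_rW,\qquad\pa_ru^z=r(\pa_zW-\Omega),\qquad\D_+W=\pa_z\Omega .
\end{equation}

\subsection{Axisymmetric Biot-Savart law}

The first estimate below is known, see \cite{Wei,Pa,LLZ}. The second is a version of
the trace estimate of \cite{Pa} in which the range of radii may depend on $z$. It also
follows from a maximal trace inequality of Chang, stated in \cite[Lemma 3.3]{Zh}. We
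include a direct proof.

\begin{lem}\label{lemBS}
{\sl One has
\begin{equation}\label{BS1}
\|\nabla^2W\|_{L^2}+\|r^{-1}\pa_rW\|_{L^2}+\|\pa_zW(0)\|_{L^2_z}\lesssim\|\pa_z\Omega\|_{L^2}.
\end{equation}
If $0\leq w(r,z)\leq1$ is measurable and $\int_0^\infty w\,\f{dr}r\leq N$ for all $z$, then
\begin{equation}\label{BS2}
\iint w\,|\nabla W|^2\,\f{dr}r\,dz\lesssim(1+N)\|\pa_z\Omega\|_{L^2}^2 .
\end{equation}
}\end{lem}

\begin{proof}
Let $G=\pa_zW(0)$. Multiplying the last identity of \eqref{kin} by $\D W$ and
integrating by parts gives
$$\|\D W\|_{L^2}^2+2\|r^{-1}\pa_rW\|_{L^2}^2+\|G\|_{L^2_z}^2=\int\pa_z\Omega\,\D W\,dx .$$
This proves \eqref{BS1}, and also the part of \eqref{BS2} which involves $\pa_rW$.

Next write $\pa_zW=e^{r^2\pa_z^2}G+E$. The first term is bounded pointwise by the
Hardy-Littlewood maximal function of $G$, so it contributes at most
$CN\|G\|_{L^2_z}^2$. The Fourier transform of $E$ in $z$ is
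$$\widehat E=ik\bigl(\widehat W(r,k)-\widehat W(0,k)\bigr)+(1-e^{-r^2k^2})\widehat G
=ik\widehat W(r,k)-e^{-r^2k^2}\widehat G .$$
For $r|k|\leq1$ we use the first expression and the bound
$|\widehat W(r,k)-\widehat W(0,k)|^2\leq r^2\int_0^\infty|\pa_r\widehat W|^2\f{dr}r$.
For $r|k|\geq1$ we use the second. This gives
$$\int_0^\infty|\widehat E|^2\,\f{dr}r\lesssim\int_0^\infty|\pa_r\widehat W|^2\,\f{dr}r
+k^4\int_0^\infty|\widehat W|^2\,r\,dr+|\widehat G|^2 .$$
Integrating in $k$ and using \eqref{BS1}, we obtain \eqref{BS2}.
\end{proof}

\subsection{Coordinates which follow the axis}\label{subframe}

Fix a height $z_*$ and times $t_\circ<t_*$, and assume that
$|\Omega|+|\nabla W|\leq\Lambda$ on $[t_\circ,t_*]\times\R^3$ for some number $\Lambda$.
Let $\bar z(t)$ solve $\bar z'=u^z(t,0,\bar z)$ with $\bar z(t_*)=z_*$, and put
$$\bar W(t)=W(t,0,\bar z(t)),\qquad a(t)=\exp\Bigl(2\int_t^{t_*}\bar W\,ds\Bigr),\qquad
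\rho=a^{\f12}r,\qquad\zeta=\f{z-\bar z}a .$$
At time $t_*$ we have $\rho=r$ and $\zeta=z-z_*$. In the variables $(t,\rho,\zeta)$,
\begin{equation}\label{frame}
\begin{split}
&D_t=\pa_t+b_1\rho\,\pa_\rho+b_2\,\pa_\zeta,\qquad
\D_\pm=a\Bigl(\pa_\rho^2+\f{1\pm2}\rho\pa_\rho\Bigr)+a^{-2}\pa_\zeta^2,\\
&|\nabla f|^2=a|\pa_\rho f|^2+a^{-2}|\pa_\zeta f|^2,\qquad J=-\rho^{-2}\pa_\zeta\Gamma ,
\end{split}
\end{equation}
where $b_1=W-\bar W$ and $b_2=a^{-1}(u^z-\bar z')+2\bar W\zeta$. Let
$b_2^0=b_2|_{\rho=0}$. By \eqref{kin} we have $|\pa_ru^z|\leq\Lambda r$, and
$\pa_zu^z=-2W$ on the axis. Hence
\begin{equation}\label{drift}
|b_1|\leq\Lambda\bigl(a|\zeta|+a^{-\f12}\rho\bigr),\qquad|b_2^0|\leq\Lambda a\zeta^2,\qquad
|b_2-b_2^0|\leq\Lambda a^{-2}\rho^2 .
\end{equation}

The two clocks are
$$\tau(t)=\int_{t_\circ}^ta\,ds,\qquad\sigma(t)=\int_{t_\circ}^ta^{-2}\,ds,\qquad
\tau_*=\tau(t_*),\qquad\sigma_*=\sigma(t_*).$$
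Both $\tau_*$ and $\sigma_*$ increase continuously and strictly from $0$ as $t_\circ$
decreases from $t_*$. We have no control of $a$, but H\"older's inequality gives
\begin{equation}\label{clock}
(t_*-t_\circ)^{\f32}\leq\tau_*\sqrt{\sigma_*}.
\end{equation}

For $0<\delta\leq\f14$, we call the box
$\cB=[t_\circ,t_*]\times\{0\leq\rho\leq\rho_0,\ |\zeta|\leq Z\}$
\emph{$\delta$-admissible} if
\begin{equation}\label{adm}
\max\Bigl\{\f{\tau_*}{\rho_0^2},\ \f{\sigma_*}{Z^2},\ \Lambda Z\tau_*,\
\f{\Lambda\rho_0^2\sigma_*}Z\Bigr\}\leq\delta .
\end{equation}
With such a box we associate the rate
$$m(t)\eqdef\f a{\rho_0^2}+\f{a^{-2}}{Z^2}+\Lambda Za+\f{\Lambda\rho_0^2a^{-2}}Z,
\qquad\text{so that}\quad\int_{t_\circ}^{t_*}m\,dt\leq4\delta .$$
The geometric mean of the last two terms of $m$ is $\Lambda\rho_0a^{-\f12}$. Moreover
$\pa_\zeta b_1=a\pa_zW$ and $\pa_\zeta b_2=-2b_1-r\pa_rW$. Together with \eqref{drift},
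this shows that in $\cB$
\begin{equation}\label{driftB}
|b_1|\leq2m,\qquad|b_2|,\,|b_2^0|\leq Zm,\qquad|\pa_\zeta b_1|\leq\Lambda a,\qquad
|\pa_\zeta b_2|\leq5m .
\end{equation}

\begin{lem}\label{lemcomp}
{\sl Let $\cB$ be $\delta$-admissible, and let
\begin{equation}\label{defL}
\cL=\pa_t+c_1\rho\,\pa_\rho+c_2\,\pa_\zeta-a\Bigl(\pa_\rho^2+\f\kappa\rho\pa_\rho\Bigr)
-a^{-2}\pa_\zeta^2
\end{equation}
have continuous coefficients with $|c_1|\leq2m$, $|c_2|\leq Zm$ and $-1\leq\kappa\leq3$.
Let $F$ be smooth in $\cB$ and even in $\rho$. Suppose that $\cL F\leq g(t)$ and
$F\leq A_1$ in $\cB$, and that $F\leq A_0$ at $t=t_\circ$, where $g\geq0$ is continuous
and $A_0,A_1\geq0$. Then
$$F(t,\rho,0)\leq A_0+\int_{t_\circ}^{t_*}g\,ds+C\delta^4A_1\qquad\text{for }
t_\circ\leq t\leq t_*,\quad\rho^2\leq2\delta\rho_0^2 .$$
}\end{lem}

\begin{proof}
Let $\phi=\rho^2/\rho_0^2+\zeta^2/Z^2$ and $\Psi=\phi+30\int_{t_\circ}^tm\,ds$. In $\cB$
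we have $\cL\phi\geq-14m$ and $|\nabla\phi|^2\leq4m\phi$. Therefore
$$\cL(\Psi^4)=4\Psi^3\cL\Psi-12\Psi^2|\nabla\phi|^2\geq4m\Psi^3(30-14-12)\geq0 .$$
Also $\Psi\geq1$ where $\rho=\rho_0$ or $|\zeta|=Z$. The maximum principle needs no
boundary condition on the axis, since there the radial operator acts on even functions
as $(1+\kappa)\pa_\rho^2$ with $1+\kappa\geq0$. It gives
$F\leq A_0+\int_{t_\circ}^tg\,ds+A_1\Psi^4$. At the points in question
$\Psi\leq122\delta$.
\end{proof}

\subsection{Two basic facts about the energy of $\Omega$ and $J$}

\begin{lem}\label{lemtrunc}
{\sl Let $g$ be $\Omega$ or $J$, let $\mu(t)>0$ be nondecreasing and locally Lipschitz,
and let $F=\sgn(g)(|g|-\mu)_+$. Then for almost every $t$,
$$\f12\f d{dt}\|F\|_{L^2}^2+\|\nabla F\|_{L^2}^2+\|F(0)\|_{L^2_z}^2
\leq\int F\,(D_t-\D_+)g\,dx .$$
}\end{lem}

\begin{proof}
The function $F(t)$ is Lipschitz and compactly supported. We have
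$\f12\pa_tF^2=F\pa_tg-\mu'|F|\leq F\pa_tg$ and $F\nabla g=\f12\nabla F^2$. The convection
term integrates to zero, and $-\int\f2rF\pa_rg\,dx=\|F(0)\|^2_{L^2_z}$.
\end{proof}

\begin{lem}\label{lemcont}
{\sl If $T<\infty$, then $D(t)\to\infty$ as $t\to T$.}
\end{lem}

\begin{proof}
Suppose that $D$ is bounded. By \eqref{BS1},
$\|W\|_{L^\infty}\lesssim\|\nabla u\|_{L^2}+\|\pa_z\Omega\|_{L^2}$, so that
$W\in L^1([t_0,T[;L^\infty)$. The equations
$$(D_t-\D_+)V=-2WV,\qquad(D_t-\D+r^{-2})\ut=-W\ut$$
and Gronwall's inequality show that $V$ and $\ut$ stay bounded in $L^4$. From
$(D_t-\D+r^{-2})\ot=W\ot+\pa_z(V\ut)$ we get
$$\f d{dt}\|\ot\|_{L^2}^2\leq2\|W\|_{L^\infty}\|\ot\|_{L^2}^2+\|V\|_{L^4}^2\|\ut\|_{L^4}^2,$$
so $\wt u$ stays bounded in $H^1$. Thus $u\in L^\infty([t_0,T[;L^4)$, and the
Ladyzhenskaya-Prodi-Serrin criterion contradicts the maximality of $T$.
\end{proof}

\section{The Proof of the pointwise estimates}

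In this section we prove Theorem \ref{thm2}. We first establish a gradient estimate in
an admissible box. The estimates \eqref{P1}--\eqref{P3} then come from different choices
of the box.

\subsection{A gradient estimate in an admissible box}

\begin{lem}\label{lemBern}
{\sl There is an absolute constant $\delta_0\in\,]0,\f14]$ with the following property.
Let $\cB$ be $\delta$-admissible with $\delta\leq\delta_0$, and let $\cJ=\sup_\cB|J|$. Then
\begin{equation}\label{B1}
|\Gamma|\lesssim\f{\rho^2}{\tau(t)}\Bigl(M+\f\cJ\Lambda+\rho_0^2\sqrt{\sigma_*}\,\cJ\Bigr)
\quad\text{in }\cB .
\end{equation}
If moreover $\rho_0^2=(r^2+\tau_*)/\delta$ for some $r\geq0$, then
\begin{equation}\label{B2}
|J(t_*,r,z_*)|\lesssim\f{M+\delta^3\cJ/\Lambda}{(r^2+\tau_*)\sqrt{\sigma_*}}+\delta\cJ .
\end{equation}
}\end{lem}

\begin{proof}
For $0<\tau_0\leq\tau_*$ consider the Lamb-Oseen profile
$$H=1-\exp\Bigl(-\f{\rho^2}{4(\tau(t)+\tau_0)}\Bigr).$$
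It solves $\pa_tH=a(\pa_\rho^2-\rho^{-1}\pa_\rho)H$, and it satisfies
\begin{equation}\label{H}
\f{\rho^2}{\rho^2+4(\tau+\tau_0)}\leq H\leq\min\Bigl\{1,\f{\rho^2}{4\tau}\Bigr\},\qquad
0<n\eqdef\f{\rho\,\pa_\rho H}H\leq2 .
\end{equation}
The functions
$$p=\f\Gamma H\qquad\text{and}\qquad j=\pa_\zeta p=-\f{\rho^2J}H$$
are smooth in $\cB$ and even in $\rho$. At $t=t_\circ$ we have
$|p|\leq M+4\tau_0|\Gamma|/\rho^2$. We fix $\tau_0$ so small that this is at most $2M$.
By \eqref{H},
\begin{equation}\label{jcrude}
|j|\lesssim(\rho^2+\tau_*)\cJ\quad\text{in }\cB .
\end{equation}

Let $\cL$ be the operator \eqref{defL} with $c_1=b_1$, $c_2=b_2$ and $\kappa=2n-1$.
By \eqref{driftB} and \eqref{H}, it satisfies the assumptions of Lemma \ref{lemcomp}.
The equation for $\Gamma$, and its derivative in $\zeta$, become
$$\cL p=-nb_1p,\qquad
\cL j=-(nb_1+\pa_\zeta b_2)\,j-\pa_\zeta b_1\,(np+\rho\,\pa_\rho p).$$
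Set $Q=p^2+\sigma(t)j^2$. Since $\sigma'=a^{-2}$, we deduce from \eqref{driftB} that
\begin{align*}
\cL Q&=2p\,\cL p-2a|\pa_\rho p|^2-2a^{-2}j^2+a^{-2}j^2+2\sigma j\,\cL j-2\sigma|\nabla j|^2\\
&\leq18mQ-2a|\pa_\rho p|^2+4\Lambda a\sigma|j||p|+2\Lambda a\rho_0\sigma|j||\pa_\rho p| .
\end{align*}
By \eqref{adm} we have $\Lambda a\sqrt{\sigma_*}\leq\Lambda Za\leq m$ and
$\Lambda^2\rho_0^2\sigma_*a\leq\Lambda Za\leq m$. So the last two terms are at most
$2mQ$ and $2a|\pa_\rho p|^2+mQ$ respectively, and $\cL Q\leq21mQ$.

Let $Y=\sup_\cB|p|$ and $E=\rho_0^2\sqrt{\sigma_*}\,\cJ$. By \eqref{jcrude},
$Q\lesssim Y^2+E^2$ in $\cB$. Lemma \ref{lemcomp}, applied to
$Q\exp\bigl(-21\int_{t_\circ}^tm\,ds\bigr)$, yields
\begin{equation}\label{center}
|p|+\sqrt\sigma\,|j|\lesssim M+\delta^2(Y+E)\qquad\text{for }\zeta=0,\quad
\rho^2\leq2\delta\rho_0^2 .
\end{equation}

We now bound $Y$. Where $\rho^2\geq2\tau_*$, \eqref{H} gives $|p|\leq5M$. Where
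$\rho^2\leq2\tau_*$, the estimate \eqref{center} applies at $\zeta=0$, while
\eqref{jcrude} and \eqref{adm} give
$$|p(t,\rho,\zeta)-p(t,\rho,0)|\lesssim Z\tau_*\cJ\leq\delta\cJ/\Lambda .$$
Hence $Y\lesssim M+\delta\cJ/\Lambda+\delta^2(Y+E)$. If $\delta_0$ is small enough, it
follows that
$$Y\lesssim M+\delta\cJ/\Lambda+\delta^2E .$$
Together with \eqref{H}, this proves \eqref{B1}.

For \eqref{B2}, note that $r^2\leq\delta\rho_0^2$. Inserting the bound for $Y$ in
\eqref{center}, we get
$$\sqrt{\sigma_*}\,|j(t_*,r,0)|\lesssim M+\delta^3\cJ/\Lambda+\delta^2E .$$
At this point $|J|\lesssim|j|/(r^2+\tau_*)$ by \eqref{H}. Since
$\delta^2E=\delta(r^2+\tau_*)\sqrt{\sigma_*}\,\cJ$, the estimate \eqref{B2} follows.
\end{proof}

\subsection{The uniform bound for $J$}

We work under the assumptions of Theorem \ref{thm2}. For $t\in\,]t_1,t_*]$ let
$\Lambda_t=\Lambda+(t-t_1)^{-\f32}$, and put
$$X=\sup_{t_1<t\leq t_*}\Lambda_t^{-1}\|J(t)\|_{L^\infty}<\infty .$$
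Fix $\delta\leq\delta_0$ and a point $(t,r,z)$ with $t_1<t\leq t_*$. We use the
construction of Subsection \ref{subframe} with $(t,z,\Lambda_t)$ in place of
$(t_*,z_*,\Lambda)$, and we choose the box by
\begin{equation}\label{box1}
\Lambda_t(r^2+\tau_*)\sqrt{\sigma_*}=\delta^{\f32},\qquad
\rho_0^2=\f{r^2+\tau_*}\delta,\qquad Z^2=\f{\sigma_*}\delta .
\end{equation}
By \eqref{clock}, the first equation is solved by a unique $t_\circ$, and
$$t-t_\circ\leq\delta\Lambda_t^{-\f23}\leq\tfrac14(t-t_1).$$
The box is $\delta$-admissible. Since $\Lambda_s\leq2\Lambda_t$ for $s\in[t_\circ,t]$, we
have $\cJ\leq2X\Lambda_t$. Thus \eqref{B2} gives
$$|J(t,r,z)|\leq C\bigl(\delta^{-\f32}M+\delta X\bigr)\Lambda_t .$$
Taking the supremum and fixing $\delta$ with $C\delta\leq\f12$, we get $X\lesssim M$.
In particular,
\begin{equation}\label{Jsup}
\|J(t)\|_{L^\infty}\lesssim M\Lambda\qquad\text{for }
t\in I\eqdef\bigl[t_*-\tfrac14(t_*-t_1),\,t_*\bigr].
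\end{equation}

\subsection{The proof of \eqref{P1} and \eqref{P2}}

Fix $z_*$ and use the coordinates attached to $(t_*,z_*)$. Let $t_R$ be the value of
$t_\circ$ for which $\Lambda\tau_*\sqrt{\sigma_*}=\delta_0^{3/2}$, and define
$$R(z_*)^2\eqdef\int_{t_R}^{t_*}a\,dt .$$
By \eqref{clock}, $t_R$ exists and lies in $I$. By strict monotonicity, $t_R$ and $R$
depend continuously on $z_*$. All the boxes below have $t_\circ\geq t_R$, so they
satisfy $\cJ\lesssim M\Lambda$ by \eqref{Jsup}.

First take $t_\circ=t_R$, $\rho_0^2=R^2/\delta_0$ and $Z^2=\sigma_*/\delta_0$. This box
is $\delta_0$-admissible, and $\rho_0^2\sqrt{\sigma_*}\leq1/\Lambda$. So \eqref{B1} gives
\begin{equation}\label{core}
|\Gamma|\lesssim M\f{\rho^2}{R^2}\qquad\text{for }\zeta=0,\quad\rho\leq R,\quad
\int_t^{t_*}a\,ds\leq\f{R^2}2 .
\end{equation}
Taking $t=t_*$ and recalling that $|\Gamma|\leq M$, we obtain \eqref{P1}.

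In view of \eqref{Jsup}, it is enough to prove \eqref{P2} when
$\delta\eqdef(R/r)^{\f25}\leq\delta_0$. For $t_\circ=t_R$ we have
$\Lambda(r^2+\tau_*)\sqrt{\sigma_*}\geq\delta_0^{3/2}\delta^{-5}\geq\delta^{-1}$. Hence we
can choose $t_\circ\in[t_R,t_*[$ and a box such that
$$\Lambda(r^2+\tau_*)\sqrt{\sigma_*}=\delta^{-1},\qquad\rho_0^2=\f{r^2+\tau_*}\delta,\qquad
Z=\delta^{-3}\sqrt{\sigma_*}.$$
Here $\tau_*\leq R^2=\delta^5r^2$. Therefore
$$\f{\tau_*}{\rho_0^2}\leq\delta,\qquad\f{\sigma_*}{Z^2}=\delta^6,\qquad
\Lambda Z\tau_*=\f{\delta^{-4}\tau_*}{r^2+\tau_*}\leq\delta,\qquad
\f{\Lambda\rho_0^2\sigma_*}Z=\delta ,$$
and the box is $\delta$-admissible. Now \eqref{B2} gives
$|J(t_*,r,z_*)|\lesssim\delta M\Lambda$, which is \eqref{P2}.

The integral in \eqref{mass} equals $2\int_0^\infty|\Gamma J|\,\f{dr}r$, so \eqref{mass}
follows from \eqref{P1} and \eqref{P2}.

\subsection{The proof of \eqref{P3}}

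Since $|\Omega|\leq\Lambda$, we may assume that $0<\delta\eqdef(r/R)^{\f23}\leq\delta_0$.
Choose $t_\circ\in\,]t_R,t_*[$ and a box such that
$$\tau_*=\delta^2R^2,\qquad\rho_0^2=\delta R^2,\qquad Z=\f1{\sqrt\delta\,\Lambda R^2}.$$
The definition of $t_R$ gives $\sigma_*\leq(\Lambda R^2)^{-2}$, so the box is
$\delta$-admissible. Note also that $\Lambda\rho_0^2Z=\sqrt\delta$ and $r^2=\delta\tau_*$.

We compare $\Omega$ with a solution of an equation whose coefficients do not depend on
the radial variable. Let $\cL_0$ be the operator \eqref{defL} with $c_1=0$, $c_2=b_2^0$
and $\kappa=3$. Then
\begin{equation}\label{L0}
\cL_0\Omega=S-b_1\rho\,\pa_\rho\Omega-(b_2-b_2^0)\pa_\zeta\Omega,\qquad
S=-2a\f\Gamma{\rho^2}J .
\end{equation}
By \eqref{core}, \eqref{Jsup} and the identity $\pa_\zeta(\Gamma/\rho^2)=-J$, we have
$|\Gamma|/\rho^2\lesssim MR^{-2}+ZM\Lambda$ in $\cB$. Thus
\begin{equation}\label{S}
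|S|\lesssim M^2\Lambda\,\delta^{-\f12}R^{-2}a(t).
\end{equation}
The sum of the other two terms in \eqref{L0} is bounded by $\beta|\nabla\Omega|$, where
by \eqref{drift}
\begin{equation}\label{beta}
\beta^2=\f{b_1^2\rho^2}a+a^2(b_2-b_2^0)^2
\leq2\Lambda^2\rho_0^2Z^2a+3\Lambda^2\rho_0^4a^{-2}\leq3\sqrt\delta\,m(t).
\end{equation}

For each fixed $\rho$, let $g$ be the bounded solution of
$(\pa_t+b_2^0\pa_\zeta-a^{-2}\pa_\zeta^2)g=0$ on the whole line, with $g=\Omega$ at
$t=t_\circ$. In the variable $z$ this is the equation
$\pa_tg+u^z(t,0,z)\pa_zg=\pa_z^2g$, whose drift is smooth and bounded. Regard $\rho$ as
the radial variable in $\R^4$, and set $\Omega^\flat=e^{\tau(t)\D_{\R^4}}g$. The two
evolutions act on different variables. Hence
$$\cL_0\Omega^\flat=0,\qquad\Omega^\flat|_{t=t_\circ}=\Omega|_{t=t_\circ},\qquad
|\Omega^\flat|\leq\Lambda,\qquad|\pa_\rho\Omega^\flat(t_*)|\lesssim\Lambda\tau_*^{-\f12}.$$

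Now let $F_\pm=\pm(\Omega-\Omega^\flat)+\sqrt\delta\,\Omega^2/\Lambda$. We have
$F_\pm\leq3\Lambda$ in $\cB$ and $F_\pm\leq\sqrt\delta\,\Lambda$ at $t=t_\circ$. Since
$2\sqrt\delta\,|\Omega|/\Lambda\leq1$,
$$\cL_0F_\pm\leq2|S|+2\beta|\nabla\Omega|-\f{2\sqrt\delta}\Lambda|\nabla\Omega|^2
\leq2|S|+\f{\Lambda\beta^2}{2\sqrt\delta}.$$
By \eqref{S} and \eqref{beta}, the right-hand side is bounded by a function of $t$ whose
integral is at most $C(1+M^2)\Lambda\delta$. Lemma \ref{lemcomp} then gives
$$|\Omega-\Omega^\flat|\lesssim(1+M^2)\Lambda\sqrt\delta\qquad\text{for }t=t_*,\quad
\zeta=0,\quad\rho\leq r .$$
On the same segment $\Omega^\flat$ varies by at most
$C\Lambda r\tau_*^{-1/2}=C\Lambda\sqrt\delta$. As $\sqrt\delta=(r/R)^{\f13}$, this proves
\eqref{P3} and completes the proof of Theorem \ref{thm2}.

\section{The Proof of the dissipation estimate \eqref{main}}

\subsection{The proof of Theorem \ref{thm1}}

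The peak $\Lambda(t)$ is nondecreasing and locally Lipschitz. Set
$$\mu(t)=\f{\Lambda(t)}{2K},\qquad f=\sgn(\Omega)\,(|\Omega|-\mu)_+,\qquad
h=\sgn(J)\,(|J|-\ve\mu)_+ .$$
Where $|\Omega|\geq2\mu$, we have $|\nabla\Omega|=|\nabla f|$ and $|\Omega|\leq2|f|$. Hence
\begin{equation}\label{DK}
D_K(t)\leq4\int_{t_0}^t\bigl(\|\nabla f\|_{L^2}^2+\|f(0)\|_{L^2_z}^2\bigr)\,ds .
\end{equation}

At each time $t\geq t_0$ we apply Theorem \ref{thm2} with $t_1=t_0/2$, $t_*=t$ and
$\Lambda=\Lambda(t)$. We define
$$R_\pm(z)=A^{\pm1}R(z),\qquad A=\bigl(C_1(1+M)^2K/\ve\bigr)^3 ,$$
where $C_1$ is a large absolute constant. Then $\log(R_+/R_-)\lesssim\cN$. The estimates
\eqref{P1}--\eqref{P3} and the assumption on $\Gamma$ give
\begin{align}
|\Gamma|&\leq\ve\min\{1,(r/R_-)^2\}&&\text{for }r\leq r_0,\label{W1}\\
|J|&\leq\ve\mu\,(R_+/r)^{\f25}&&\text{for }r\geq R_+,\label{W2}\\
|\Omega(r,z)-\Omega(0,z)|&\leq\mu/2&&\text{for }r\leq R_- .\label{W3}
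\end{align}
In particular, $h$ vanishes for $r\geq R_+$. In the region $r\geq r_0$ we shall use only
\begin{equation}\label{far}
|\Gamma|\leq M,\qquad|\Omega|+|J|+|\nabla W|\lesssim\f{|\nabla u|}r,\qquad
\int_0^T\|\nabla u\|_{L^2}^2\,dt\leq\|u_0\|_{L^2}^2 .
\end{equation}

\noindent$\bullet$ \textbf{The estimate for $h$.}
Since $\Gamma$ vanishes on the axis, integration by parts gives
$$\int h\,(D_t-\D_+)J\,dx=\iint\Gamma\,\bigl(\pa_zh\,\pa_rW-\pa_rh\,\pa_zW\bigr)\,drdz .$$
By Lemma \ref{lemtrunc} and Young's inequality,
$$\f d{dt}\|h\|_{L^2}^2+\|\nabla h\|_{L^2}^2\leq\iint_{\{r\leq R_+\}}\Gamma^2|\nabla W|^2\,\f{dr}r\,dz .$$
For $r\leq r_0$ we use \eqref{W1}, and we apply \eqref{BS2} with
$w={\bf1}_{\{r\leq R_+\}}\min\{1,(r/R_-)^4\}$. This part is at most
$C\ve^2\cN\|\nabla\Omega\|_{L^2}^2$. By \eqref{far}, the part $r\geq r_0$ is at most
$CM^2r_0^{-4}\|\nabla u\|_{L^2}^2$. Therefore
\begin{equation}\label{esth}
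\int_{t_0}^t\|\nabla h\|_{L^2}^2\,ds\lesssim\ve^2\cN D(t)+B .
\end{equation}

\noindent$\bullet$ \textbf{The estimate for $f$.}
Lemma \ref{lemtrunc} and \eqref{far} give
\begin{equation}\label{estf}
\f12\f d{dt}\|f\|_{L^2}^2+\|\nabla f\|_{L^2}^2+\|f(0)\|_{L^2_z}^2
\lesssim\int_\R\int_0^{r_0}|\Gamma Jf|\,\f{dr}r\,dz+Mr_0^{-4}\|\nabla u\|_{L^2}^2 .
\end{equation}
Fix $t$ and $z$, and define $q_1,q_2\geq0$ and $L$ by
$$q_1^2=\int_0^\infty|\pa_rh|^2\,r\,dr,\qquad
q_2^2=\Omega(0,z)^2+\int_0^\infty|\pa_r\Omega|^2\,r\,dr,\qquad
L(r)=1+\sqrt{\log_+(r/R_-)}.$$
We integrate $\pa_rh$ inward from $R_+$, where $h$ vanishes. The Cauchy-Schwarz
inequality and \eqref{W2} give
\begin{equation}\label{Jwin}
|J|\leq q_1\sqrt{\log_+(R_+/r)}+\ve\mu\min\{1,(R_+/r)^{\f25}\}.
\end{equation}
Similarly, we integrate $\pa_r\Omega$ outward from $R_-$ and use \eqref{W3}. This gives
$|\Omega|\leq\mu/2+q_2L$ for all $r$. It follows that $|f|\leq q_2L$, and that
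$\mu\leq2q_2L$ wherever $f\neq0$. Thus
\begin{equation}\label{fwin}
|f|\leq q_2L,\qquad\mu|f|\leq2q_2^2L^2 .
\end{equation}
By \eqref{W1}, \eqref{Jwin} and \eqref{fwin}, we have for $r\leq r_0$
$$|\Gamma Jf|\leq\min\{1,(r/R_-)^2\}\Bigl(\ve q_1q_2L\sqrt{\log_+(R_+/r)}
+2\ve^2q_2^2L^2\min\{1,(R_+/r)^{\f25}\}\Bigr).$$
The interval $[R_-,R_+]$ has measure at most $C\cN$ for $\f{dr}r$, and on it both
products of logarithms are at most $C\cN$. Outside this interval the powers of $r$ make
the integrals converge. Hence
$$\int_0^{r_0}|\Gamma Jf|\,\f{dr}r\lesssim\cN^2\bigl(\ve q_1q_2+\ve^2q_2^2\bigr).$$

We insert this in \eqref{estf} and integrate in time. Since
$\int_{t_0}^t\!\int_\R q_2^2\,dzds=D(t)$, the estimates \eqref{DK} and \eqref{esth} yield
\begin{align*}
D_K(t)&\lesssim B+\ve\cN^2\sqrt{D(t)}\,\bigl(\ve^2\cN D(t)+B\bigr)^{\f12}+\ve^2\cN^2D(t)\\
&\lesssim\ve^2\cN^{\f52}D(t)+\cN^{\f32}B .
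\end{align*}
This is \eqref{main}. If $T<\infty$, then $D(t)\to\infty$ by Lemma \ref{lemcont}, and
\eqref{main2} follows. Theorem \ref{thm1} is proved.

\subsection{The proof of Corollary \ref{cor1}}

For fixed $K$ and bounded $M$, the right-hand side of \eqref{main2} tends to zero with
$\ve$. Any $\ve\in\,]\Gamma_*,1]$ is allowed in Theorem \ref{thm1}, with a suitable $r_0$.
This proves (i) and the first assertion of (ii).

For the second assertion of (ii), let $t$ be close to $T$ and apply \eqref{main} with
$$r_0=D(t)^{-\f18},\qquad\ve=c\,|\log r_0|^{-k},\qquad K=\exp\bigl((\log D(t))^\gamma\bigr).$$
Then $B=O(D^{\f12})$ and $\cN=O\bigl((\log D)^\gamma\bigr)$. Since $\f52\gamma<2k$, both
terms on the right of \eqref{main} are $o(D)$.

For (iii), write $\curl U_t=r\Theta_te_\theta$, so that $\Omega$ is the rescaling of
$\lambda\Theta_t$. From the identities
$W=e_\theta\cdot(e_\theta\cdot\nabla)\wt u$ and
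$\Omega=-e_r\cdot(e_\theta\cdot\nabla)\curl\wt u$ we get
\begin{equation}\label{ptw}
|\Omega|+|\nabla W|\lesssim|\nabla^2\wt u|,\qquad|\nabla\Omega|\lesssim|\nabla^3\wt u| .
\end{equation}
Functions in $H^2(\R^3)$ are bounded and have a trace in $L^2_z$ on the axis. Hence, for
$t$ close to $T$,
$$\Lambda(t)\leq C_\cK\lambda(t),\qquad
\|\nabla\Omega\|_{L^2}^2+\|\Omega(0)\|_{L^2_z}^2\leq C_\cK\lambda^2\ell .$$

We claim that there is $c_\cK>0$ such that
$\|\nabla(|\Theta|-c_\cK)_+\|_{L^2}^2\geq c_\cK$ for every divergence-free meridional
field $U$ with $\nabla^2U\in\cK$ and $\curl U=r\Theta e_\theta$. Otherwise there are such
fields $U_n$ with $\nabla^2U_n$ converging in $\cK$ and
$\nabla(|\Theta_n|-1/n)_+\to0$ in $L^2$. By \eqref{ptw}, applied to differences,
$\Theta_n$ converges in $H^1$, and its limit must be zero. Then
$\D U_n=-\curl\curl U_n$ tends to zero in distributions, hence in $L^2$. So
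$\nabla^2U_n\to0$ in $L^2$, which contradicts $0\notin\cK$.

By the claim, the integral of $|\nabla\Omega|^2$ over $\{|\Omega|\geq c_\cK\lambda\}$ is
at least $c_\cK\lambda^2\ell$. Take $K=\max\{1,C_\cK/c_\cK\}$. Since $D(t)\to\infty$, we
obtain
$$\liminf_{t\to T}\f{D_K(t)}{D(t)}\geq\f{c_\cK}{C_\cK}.$$
Comparing with \eqref{main2} for $\ve\in\,]\Gamma_*,1]$ gives the lower bound for
$\Gamma_*$. This completes the proof of the corollary.

\begin{thebibliography}{99}

\bibitem{CL} D. Chae and J. Lee, On the regularity of the axisymmetric solutions of the
Navier-Stokes equations, {\it Math. Z.} {\bf 239} (2002), 645--671.

\bibitem{CSTY} C.-C. Chen, R. M. Strain, T.-P. Tsai and H.-T. Yau, Lower bounds on the
blow-up rate of the axisymmetric Navier-Stokes equations II, {\it Comm. Partial
Differential Equations} {\bf 34} (2009), 203--232.

\bibitem{CFZ} H. Chen, D. Fang and T. Zhang, Regularity of 3D axisymmetric Navier-Stokes
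equations, {\it Discrete Contin. Dyn. Syst.} {\bf 37} (2017), 1923--1939.

\bibitem{CIV} P. Constantin, M. Ignatova and V. Vicol, Regularity for axisymmetric
Navier-Stokes with an Euler length, arXiv:2609.20762.

\bibitem{GS} T. Gallay and V. \v{S}ver\'ak, Remarks on the Cauchy problem for the
axisymmetric Navier-Stokes equations, {\it Confluentes Math.} {\bf 7} (2015), 67--92.

\bibitem{KNSS} G. Koch, N. Nadirashvili, G. Seregin and V. \v{S}ver\'ak, Liouville
theorems for the Navier-Stokes equations and applications, {\it Acta Math.} {\bf 203}
(2009), 83--105.

\bibitem{La} O. A. Ladyzhenskaya, Unique global solvability of the three-dimensional
Cauchy problem for the Navier-Stokes equations in the presence of axial symmetry,
{\it Zap. Nauchn. Sem. LOMI} {\bf 7} (1968), 155--177.

\bibitem{LZ} Z. Lei and Q. S. Zhang, Criticality of the axially symmetric Navier-Stokes
equations, {\it Pacific J. Math.} {\bf 289} (2017), 169--187.

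\bibitem{LLZ} X. Li, Y. Liu and P. Zhang, A quarter-logarithmic circulation criterion
for the axisymmetric Navier-Stokes equations, arXiv:2612.39204.

\bibitem{LP} Z. Li and X. Pan, Some remarks on regularity criteria of axially symmetric
Navier-Stokes equations, {\it Commun. Pure Appl. Anal.} {\bf 18} (2019), 1333--1350.

\bibitem{Liu} Y. Liu, Long-time asymptotics of axisymmetric Navier-Stokes equations in
critical spaces, arXiv:2103.11200.

\bibitem{Lu} T. S. Lundgren, Strained spiral vortex model for turbulent fine structure,
{\it Phys. Fluids} {\bf 25} (1982), 2193--2203.

\bibitem{Pa} S. Palasek, A logarithmic regularity criterion for the axisymmetric
Navier-Stokes equations, arXiv:2610.29012.

\bibitem{UY} M. R. Ukhovskii and V. I. Yudovich, Axially symmetric flows of ideal and
viscous fluids filling the whole space, {\it J. Appl. Math. Mech.} {\bf 32} (1968), 52--61.

\bibitem{Wei} D. Wei, Regularity criterion to the axially symmetric Navier-Stokes
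equations, {\it J. Math. Anal. Appl.} {\bf 435} (2016), 402--413.

\bibitem{Zh} Y. Zhang, A regularity criterion on moving annuli for the axisymmetric
Navier-Stokes equations, arXiv:2612.44054.

\end{thebibliography}

\end{document}
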